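\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
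\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\let\phi\varphi
\let\epsilon\varepsilon

\title[An \'etale--de Rham comparison with coefficients]{An arithmetic \'etale--de Rham comparison\\ with coefficients in de Rham local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the de Rham cohomology and the arithmetic $p$-adic pro-\'etale cohomology of any de Rham local system on any smooth rigid space over a $p$-adic field. This removes the hypotheses of properness, good reduction, crystallinity and absolute unramifiedness from a theorem of Hauck. We also enlarge the range of the comparison, and show that the resulting condition on the local system is necessary and sufficient when the residue field is algebraically closed. The main step is a vanishing theorem governed by Frobenius slopes, which we prove directly for semistable local systems and extend to the general case by Du's relative $p$-adic monodromy theorem.
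\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. For a de Rham representation $V$ of $G_K$, Bloch and Kato \cite{BK} introduced an exponential map $D_\dR(V)/\Fil^0\to H^1(G_K,V)$, which is bijective once the Hodge--Tate weights of $V$ are negative enough, see \cite[\S6]{Ber02}. Colmez--Nizio{\l} found a geometric counterpart: if $X$ is the generic fibre of a quasi-compact semistable formal scheme, then $H^{j-1}_\dR(X)\cong H^j_\et(X,\Q_p(r))$ for $j<r$, see \cite[Cor.~1.4]{CN}. Using $F$-gauges, Hauck \cite{Hau25} replaced $\Q_p(r)$ by a crystalline local system in the case where the formal scheme is smooth and proper over $\Z_p$.

Neither side of this comparison refers to a formal model, and both make sense for every de Rham local system $L$. We write $R\Gamma_\dR(X,L)$ for the de Rham cohomology of $D_\dR(L)$. Our first result is that the comparison holds in this generality.

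\begin{thm}\label{thm:A}
Let $X$ be a smooth rigid space over $K$ and let $L$ be a de Rham $\Q_p$-local system on $X$ whose Hodge--Tate weights are at most $-i-1$, where $i\geq0$. Then the natural map
\[
H^{j-1}_\dR(X,L)\longrightarrow H^j_\proet(X,L)
\]
is bijective for $j\leq i$ and injective for $j=i+1$. If $i>\dim X$, it is bijective for all $j$.
\end{thm}

If $X$ is the generic fibre of a smooth qcqs formal scheme over $W(k)$ and $L$ is crystalline, the source is the rational crystalline cohomology of the associated $F$-isocrystal. So we recover the statement of the main theorem of \cite{Hau25}, without properness. (The map there is defined as a boundary map for $1-\phi$; we do not compare normalisations.)

The map in Theorem~\ref{thm:A} factors through an exponential map
\[
\exp\colon (R\Gamma_\dR(X,L)/\Fil^0)[-1]\longrightarrow R\Gamma_\proet(X,L).
\]
For this map one more Hodge--Tate weight can be allowed, and we determine exactly when.

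\begin{thm}\label{thm:B}
Let $L$ be a de Rham $\Q_p$-local system on a smooth rigid space $X$ over $K$ and let $i\geq0$. Consider the following conditions:
\begin{enumerate}
\item[(a)] The Hodge--Tate weights of $L$ are at most $-i$, and $-i$ is not a Frobenius slope of $L$ at any classical point.
\item[(b)] For every morphism $f\colon Y\to X$ from a smooth rigid space, the exponential map of $f^*L$ is bijective on $H^j$ for $j\leq i$ and injective on $H^{i+1}$.
\item[(c)] For every such $f$, the exponential map of $f^*L$ is surjective on $H^i$.
\end{enumerate}
Then (a) implies (b). If $k$ is algebraically closed and $i\geq1$, all three conditions are equivalent.
\end{thm}

Both comparisons come from a statement with no hypothesis on Hodge--Tate weights. In Section~\ref{sec:defect} we construct a complex $Q(X,L)$, the \emph{defect}, and a fibre sequence
\begin{equation}\label{eq:triangle}
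Q(X,L)\longrightarrow\cofib(\exp)\longrightarrow\Fil^0R\Gamma_\dR(X,L)[-1],
\end{equation}
whose second map is induced by a version $\exp^*$ of Kato's dual exponential \cite{Kato}.

\begin{thm}\label{thm:C}
Let $L$ be a de Rham $\Q_p$-local system on a smooth rigid space $X$ over $K$ whose Frobenius slopes at all classical points are less than $-i$, where $i\geq0$. Then $H^j(Q(X,L))=0$ for $j\leq i$, and $Q(X,L)=0$ if $i>\dim X$. In particular, writing $\Fil^0=\Fil^0R\Gamma_\dR(X,L)$, there are exact sequences
\[
H^{j-2}(\Fil^0)\to H^{j-1}(R\Gamma_\dR(X,L)/\Fil^0)\xrightarrow{\exp}H^j_\proet(X,L)\xrightarrow{\exp^*}H^{j-1}(\Fil^0)\qquad(j\leq i).
\]
\end{thm}

Several other results are close to ours. Abhinandan \cite{Abh} compares syntomic complexes and nearby cycles for Fontaine--Laffaille coefficients. Pentland \cite{Pen} extends the Beilinson fibre square of \cite{Hau25} to smooth proper formal schemes over ramified bases. For partially proper spaces, Hauck \cite{Hau26} relates analytic syntomic cohomology with de Rham coefficients to pro-\'etale, de Rham and Hyodo--Kato cohomology. The sequence \eqref{eq:triangle} is analogous to his results, with $Q(X,L)$ in the role of the Hyodo--Kato term. The new point is the vanishing of this term.

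The proof of Theorem~\ref{thm:C} is \'etale local on $X$. By the relative monodromy theorem of Du \cite{Du} (see \cite{DMY} for curves), combined with results of Hartl \cite{Har} and Guo--Yang \cite{GY}, we may assume that $X$ and $L$ are semistable. This is our only use of the recent preprint \cite{Du}, and it is not needed if $L$ is semistable on a given semistable model. We then show in Section~\ref{sec:decompletion} that the defect is controlled by the Frobenius-fixed part of a de Rham complex on a space of dimension $\dim X+1$ lying over an annulus. In Section~\ref{sec:slopes} we move this annulus towards the centre of the disc, where Frobenius contracts the regular part of a Laurent series and its left inverse $\psi$ contracts the polar part.

The use of $\psi$, the passage from Koszul complexes to de Rham complexes and the comparison of a Kummer with a cyclotomic Frobenius all come from the treatment of Tate twists in \cite{CN}. The connection over the annulus is a relative form of Berger's differential equation \cite{Ber02}. Lemma~\ref{lem:criterion} is modelled on the formula for the cohomology of the d\'ecalage functor in \cite{BMS}, and Lemma~\ref{lem:fractional} on computations in \cite{BMS,CK}. Defining exponential maps by the fundamental exact sequence of period sheaves is also done in \cite{Bos}.

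\subsection*{Notations and conventions}
We put $W=W(k)$ and $K_0=W[1/p]$, fix a uniformiser $\varpi$ of $K$ and let $e=[K:K_0]$. The completed algebraic closure of $K$ is $C$, and $\chi$ is the cyclotomic character. As usual, $\epsilon\in\cO_C^\flat$ is a system of primitive $p$-power roots of unity, $\mu=[\epsilon]-1$, $\xi=\mu/\phi^{-1}(\mu)$ and $t=\log[\epsilon]$. Absolute values satisfy $|p|=|p^\flat|=p^{-1}$.

The Hodge--Tate weights of $L$ are the jumps of the filtration on $D_\dR(L)$. Its Frobenius slopes at a classical point $x$ are the slopes of $\phi$ on $D_{\mathrm{pst}}(L_x)$. Thus $\Q_p(1)$ has weight $-1$ and slope $-1$. Cohomology of local systems and period sheaves is pro-\'etale, and group cohomology is continuous. A map of complexes has cofibre in $\cD^{\geq i+1}$ if and only if it is bijective on $H^j$ for $j\leq i$ and injective on $H^{i+1}$.

\section{Recollections on period sheaves and local systems}

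\subsection{Period sheaves}\label{ss:periods}
For an affinoid perfectoid $\Spa(A,A^+)$ over $C$ and $s>0$, put $|\sum p^n[x_n]|_s=\sup_np^{-n}|x_n|^s$. If $I'\subset(0,\infty)$ is a compact interval with rational endpoints, let $\B_{I'}(A,A^+)$ be the completion of $W(A^{\flat+})[1/(p[p^\flat])]$ for the norm $\sup_{s\in I'}|\cdot|_s$. This defines a sheaf on $X_\proet$ which is acyclic on affinoid perfectoids, see \cite{KL} or \cite[\S\S II.1--II.2]{FS}. Its value on $C$ is denoted $B_{I'}$. Frobenius is an isomorphism $\B_{pI'}\cong\B_{I'}$.

Throughout, we fix
\[
s_0=2/3,\qquad I=[s_0,ps_0],\qquad J=[s_0,s_0].
\]
Thus $1\in I\subset(1/p,p)$. The zeros of $\mu$ lie at $s=1,p,p^2,\dots$, and $-\log_p|\mu|_s=\sum_{n\geq0}\min(1,s/p^n)$. Consequently, in $B_I$ we have
\begin{equation}\label{eq:norms}
|t|=|\mu|<p^{-1/(p-1)},\qquad |t/\mu-1|<1,\qquad|\xi|<1,\qquad\phi^{-1}(\mu)\in B_I^\times.
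\end{equation}
Moreover, $t$ is a unit in $B_J$, and $\B_I/t^m=\B_\dR^+/t^m$ for $m\geq0$. The sequence
\[
0\to\Q_p\to\B_I\xrightarrow{\phi-1}\B_J\to0
\]
is exact, see \cite[Prop.~II.2.5]{FS}. Hence $\B_e=\ker(\phi-1\colon\B_I[1/t]\to\B_J)$ sits in the fundamental exact sequence $0\to\Q_p\to\B_e\to\B_\dR/\B_\dR^+\to0$.

\subsection{De Rham local systems}
Let $L$ be de Rham and $E=D_\dR(L)$, with de Rham complex $\DR(E)$, and let $\nu\colon X_\proet\to X_\et$ be the projection. A Griffiths transversal filtration $F$ of $E$ by subbundles defines a $\B_\dR^+$-lattice $\MM_F=\Fil^0(E\otimes\cO\B_\dR)^{\nabla=0}$ in $L\otimes\B_\dR$. The Hodge filtration gives $L\otimes\B_\dR^+$. The trivial filtration gives $\MM_0=(E\otimes\cO\B_\dR^+)^{\nabla=0}$, and induces the stupid filtration on $\DR(E)$. The Poincar\'e lemma \cite[Cor.~6.13]{Sch} yields compatible maps $\mathrm{can}\colon F^m\DR(E)\to R\nu_*(t^m\MM_F)$.

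\begin{prop}\label{prop:BdR}
For every $m\in\Z$, the map
\[
(\mathrm{can},\ \mathrm{can}\cup\log\chi)\colon F^m\DR(E)\oplus F^m\DR(E)[-1]\to R\nu_*(t^m\MM_F)
\]
is an isomorphism.
\end{prop}
\begin{proof}
By \cite[Prop.~6.16(ii)]{Sch}, $R\nu_*\gr^n\cO\B_\dR$ vanishes for $n\neq0$ and is $\cO_X\oplus\cO_X\log\chi\,[-1]$ for $n=0$. By the filtered Poincar\'e lemma, our map is therefore an isomorphism on graded pieces. Both filtrations are complete.
\end{proof}

\subsection{Semistable local systems}\label{ss:semistable}
We call $\Spf R$ \emph{small} if $R$ is given as a $p$-completely \'etale algebra over
\[
\cO_K\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-\varpi).
\]
A local system $L$ with a $\Z_p$-lattice on its generic fibre is \emph{semistable} if there are a finite locally free $F$-isocrystal $\cE$ on the log crystalline site of the special fibre and a Frobenius-equivariant isomorphism $\B_\crys(\cE)\cong L\otimes\B_\crys$, see \cite[Def.~4.4]{GY} and \cite[Def.~3.39]{DLMS}.

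\begin{thm}[Du, Hartl, Guo--Yang]\label{thm:monodromy}
Let $L$ be a de Rham local system on a smooth rigid space $X$ over $K$. Then $X$ has an \'etale cover by generic fibres of small formal schemes, over finite extensions of $K$, on which $L$ is semistable.
\end{thm}
\begin{proof}
By \cite[Thms.~1.4 and 2.1]{Du}, every point has a neighbourhood with a finite \'etale cover on which $L$ has a lattice and is semistable at all classical points. By \cite{Har}, a smooth affinoid has an \'etale cover with strictly semistable reduction over a finite extension of $K$. By \cite[Thm.~1.1]{GY}, a local system on a space with semistable reduction is semistable if it is so at all classical points.
\end{proof}

For the rest of this subsection, let $X$ be the generic fibre of a small $\Spf R$ and let $L$ be semistable. Put $u=T_0\cdots T_r$ and let $\wt R^\square$ be the $(p,u)$-completion of $W[T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}]$. Let $\wt R$ be the $(p,u)$-completely \'etale $\wt R^\square$-algebra lifting $R$. It has a Frobenius lift with $\phi(T_j)=T_j^p$, and derivations $\partial_0,\dots,\partial_d$ dual to $\dlog u,\dlog T_1,\dots,\dlog T_d$. We fix a continuous $W$-linear section of $\wt R\to\wt R/u$ with image $\Lambda$, so that $\wt R=\Lambda[[u]]$ as a $W[[u]]$-module. We put $S=\wt R[u^{ep}/p]^\wedge_p$.

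Let $\wt X\to X$ be obtained from $X_C$ by adjoining all $p$-power roots of $T_1,\dots,T_d$. It is affinoid perfectoid with Galois group $G=\Delta\rtimes G_K$, where $\Delta=\Z_p(1)^d$ has a basis $\delta_1,\dots,\delta_d$ determined by $\epsilon$, see \cite[\S3]{CK}. After choosing $\varpi^\flat$, there is a unique $\phi$-equivariant lift $\alpha\colon\wt R\to\mathbb A_{\inf}(\wt X)$ of the structure map with $\alpha(u)=[\varpi^\flat]$ and $\alpha(T_j)=[T_j^\flat]$ for $j\geq1$. It extends to $S\to\B_I(\wt X)$.

Frobenius maps the completed divided power envelope $S_{\mathrm{PD}}=\wt R[u^{en}/n!]^\wedge_p$ to $S$, and $\mathbb A_\crys$ to $\B_I$. So, for $I'\in\{I,J\}$, we may put
\[
M=\cE(S_{\mathrm{PD}})\otimes_{S_{\mathrm{PD}},\phi}S[1/p],\qquad\cN_{I'}=\cE(\mathbb A_\crys)\otimes_{\mathbb A_\crys,\phi}\B_{I'}.
\]
The module $M$ is finite projective over $S[1/p]$. It has commuting derivations $\partial_j$ and a Frobenius with $\phi^*M\cong M$ and $\partial_j\phi=p\phi\partial_j$. We fix finitely many generators $m_b$ such that $\sum_bSm_b$ is stable under the $\partial_j$; they are obtained by applying a high power of $\phi$ to any generators.

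By construction, $\cN_{I'}[1/t]=L\otimes\B_{I'}[1/t]$ compatibly with Frobenius, and the restriction of $\cN_{I'}$ to $\wt X$ is $M\otimes_{S,\alpha}\B_{I'}$. An element $g\in G$ acts on the latter through the Taylor isomorphism $(g\alpha)^*M\cong\alpha^*M$; these isomorphisms are reviewed in Appendix~\ref{app}. The \emph{generic slopes} of $M$ are the slopes of the isocrystals $M_\eta$ obtained from $M/uM$ along the $\phi$-equivariant maps $\wt R/u\to W(\ol{\kappa(\eta)})$, where $\eta$ runs through the generic points of $\Spec R/\varpi$.

\begin{lem}\label{lem:semistable}
We have $\cN_I\otimes_{\B_I}\B_\dR^+=\MM_0$ inside $L\otimes\B_\dR$. Every generic slope of $M$ is a Frobenius slope of $L$ at some classical point.
\end{lem}
\begin{proof}
The maps $\alpha$ and $\iota\colon S\to R\to\cO\B_\dR^+$ agree modulo $\Fil^1$. The Taylor series thus gives a horizontal $G$-equivariant isomorphism $\cN_I\otimes\cO\B_\dR^+\cong E'\otimes\cO\B_\dR^+$, where $E'=M\otimes_SR$. Inverting $t$ and applying $\nu_*$ gives $E=E'$, and taking horizontal sections gives the first claim.

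The Newton polygon of $M/uM$ is constant on a dense open subset of each component of $\Spec R/\varpi$, see \cite[Thm.~2.3.1]{Katz}. A smooth closed point of this subset lifts to a classical point $x$. The pullback of $\cE$ to it is associated with $L_x$, so its fibre at $u=0$ is $D_{\mathrm{st}}(L_x)$.
\end{proof}

\subsection{The cyclotomic tower}
Assume that $K_\infty=K(\mu_{p^\infty})$ is totally ramified over $K$, and put $H=\Gal(\ol K/K_\infty)$ and $\Gamma_K=G_K/H$. Let $\pi_K$ be the usual overconvergent lift of a uniformiser of the field of norms, put $z_n=\phi^{-n}(\pi_K)$, and let $\bar z_n\in C^\flat$ be its reduction. We need the following classical facts, see \cite[\S\S6--9]{Col} and \cite[Prop.~1.1.12]{Ber08}. Powers of Frobenius move $I$ and $J$ into the range considered there.

\begin{prop}\label{prop:TS}
Let $I'\in\{I,J\}$.
\begin{enumerate}
\item[(i)] For $n\gg0$ we have $|z_n/[\bar z_n]-1|<1$ in $B_{I'}$, and the closure $B_{n,I'}$ of $K_0[z_n^{\pm1}]$ is isometric to the ring of functions on the annulus with radii $|\bar z_n|^s$, $s\in I'$. These rings increase with $n$, are stable under $\Gamma_K$, contain $[\epsilon]$ and $t$, and satisfy $\phi(B_{n,I})\subset B_{n,J}$. The form $dt$ is a basis of their differentials.
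\item[(ii)] There is a constant $c_0$ with the following property. For every $\gamma\neq1$ in $\Gamma_K$ close enough to $1$ and all large enough $n$, there is a $\Gamma_K$-stable decomposition $B_{I'}^H=B_{n,I'}\oplus Z_{n,I'}$ of Banach $B_{n,I'}$-modules such that $\gamma-1$ has an inverse of norm at most $c_0$ on $Z_{n,I'}$.
\end{enumerate}
\end{prop}

\section{The defect of the exponential map}\label{sec:defect}

\subsection{Construction of the fibre sequence}
Let $L$ be a de Rham local system on a smooth rigid space $X$. For a complex $Z$ with a map to $R\Gamma(X,L\otimes\B_\dR)$, we abbreviate the homotopy fibre product
\[
\Pi(Z)=R\Gamma(X,L\otimes\B_e)\times_{R\Gamma(X,L\otimes\B_\dR)}Z.
\]
The functor $\Pi$ does not change cofibres. The fundamental exact sequence says that $R\Gamma(X,L)=\Pi(R\Gamma(X,L\otimes\B_\dR^+))$.

\begin{defi}
The \emph{defect} of $L$ is $Q(X,L)=\Pi(R\Gamma_\dR(X,L))$.
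\end{defi}

The same construction with $R\nu_*$ shows that $Q(X,L)$ is the cohomology of a complex $\mathcal Q\in\cD^{\geq0}(X_\et)$. It does not change if $K$ is replaced by a finite extension over which $X$ is defined.

Put $\Sigma=\Pi(\Fil^0R\Gamma_\dR(X,L))$. Using Proposition~\ref{prop:BdR} for the second line, we get fibre sequences
\begin{equation}\label{eq:two}
\begin{gathered}
(R\Gamma_\dR(X,L)/\Fil^0)[-1]\to\Sigma\to Q(X,L),\\
\Sigma\to R\Gamma(X,L)\xrightarrow{\exp^*}\Fil^0R\Gamma_\dR(X,L)[-1].
\end{gathered}
\end{equation}
We define $\exp$ as the composite of the two left-hand maps, and the octahedral axiom gives \eqref{eq:triangle}. Up to sign, $\exp$ is the map $\mathrm{can}$ followed by the boundary map of the fundamental exact sequence. In particular, its image dies in the cohomology of $L\otimes\B_e$, and for a point it is the map of Bloch--Kato.

\subsection{A vanishing criterion}
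Put $P_m=\Pi(R\Gamma(X,t^m\MM_0))$.

\begin{lem}\label{lem:criterion}
Assume that $X$ is affinoid. If $H^j(P_j)\to H^j(P_{j-1})$ is zero, then $H^j(Q(X,L))=0$.
\end{lem}
\begin{proof}
Let $F$ be the stupid filtration and $\Sigma_m=\Pi(F^mR\Gamma_\dR(X,L))$. The cofibre of $\Sigma_j\to Q(X,L)$ is $R\Gamma_\dR(X,L)/F^j$, which lies in $\cD^{\leq j-1}$ because $X$ is affinoid. Hence the composite
\[
H^j(\Sigma_j)\to H^j(\Sigma_{j-1})\to H^j(Q(X,L))
\]
is surjective. By Proposition~\ref{prop:BdR}, the cofibre of $\Sigma_{j-1}\to P_{j-1}$ is $F^{j-1}R\Gamma_\dR(X,L)[-1]\in\cD^{\geq j}$, so $H^j(\Sigma_{j-1})$ injects into $H^j(P_{j-1})$. As $\Sigma_j\to P_{j-1}$ factors through $P_j$, the first map of the composite is zero.
\end{proof}

\section{A slope estimate for de Rham complexes}\label{sec:slopes}

We keep the notation of Section~\ref{ss:semistable}. Given $c\in k^\times$ and an integer $h\geq1$, put
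\[
R'=\wt R[z]/([c]z^h-u)=\Lambda[[z]].
\]
Extend $\phi$ to an endomorphism $\phi_0$ of $R'$ by $\phi_0(z)=z^p$. For a Laurent series with coefficients in $\Lambda[1/p]$, put $|\sum v_nz^n|_s=\sup_n|v_n|p^{-ns/eh}$. These norms are submultiplicative.

For an interval $I'\subset[s_0,\infty)$, let $\cO_{I'}$ be the ring of Laurent series converging for all $s\in I'$. Let $\cO_{[s,\infty]}\subset\cO_{[s,\infty)}$ be the subring of power series. In either case put $N_{I'}=M\otimes_S\cO_{I'}$. Its de Rham complex $\DR(N_{I'})$ is the Koszul complex of the derivations $D_0,\dots,D_d$ dual to $\dlog z,\dlog T_1,\dots,\dlog T_d$. Frobenius gives maps $\phi_0\colon\DR(N_{pI'})\to\DR(N_{I'})$, which are $p^q\phi_0$ on coefficients in degree $q$. We define
\[
\cK_{c,h}=\fib\bigl(\phi_0-1\colon\DR(N_I)\to\DR(N_J)\bigr).
\]
The goal of this section is the following estimate.

\begin{thm}\label{thm:slopes}
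If the generic slopes of $M$ are less than $-i$, then $\cK_{c,h}\in\cD^{\geq i+1}$. If moreover $i>d$, then $\cK_{c,h}$ is acyclic.
\end{thm}

\subsection{The operator $\psi$}

\begin{lem}\label{lem:psi}
The map $\phi_0\colon N_{pI'}\to N_{I'}$ has a left inverse $\psi$, compatible with restriction. The operators $p^{-q}\psi$ in degree $q$ define a quasi-isomorphism $\DR(N_{I'})\to\DR(N_{pI'})$, so $\phi_0$ is a quasi-isomorphism as well. The same holds for the submodules $zN_{[s,\infty]}$. Moreover, $\psi(g\phi(m))=\psi(g)m$ for $g\in\cO_{I'}$ and $m\in M$, where $|\psi(g)|_{ps}\leq|g|_s$.
\end{lem}
\begin{proof}
The ring $R'$ is $(p,z)$-completely \'etale over the $W$-span $R'_\square$ of the monomials $z^{l_0}T_1^{l_1}\cdots T_d^{l_d}$ with $l_0\geq0$ and $l_0+hl_j\geq0$ for $1\leq j\leq r$. Replacing each ``$\geq0$'' by ``$\geq n$'' describes $z^nR'_\square$. Grade $R'_\square$ by the exponent modulo $p$, represented by $a\in\{0,\dots,p-1\}^{d+1}$. By \'etaleness, $R'=R'\otimes_{R'_\square,\phi_0}R'_\square$. So the grading extends to all $z^nR'$ with $n\in\Z$, and we have
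\[
(z^nR')_0=\phi_0(z^{\lceil n/p\rceil}R'),\qquad(D_j-a_j)(z^nR')_a\subset p(z^nR')_a.
\]
Let $\psi$ be the projection to degree $0$ followed by $\phi_0^{-1}$. The first formula gives $|\psi(g)|_{ps}\leq|g|_s$. The projections have norm at most $1$, so everything extends to the rings $\cO_{I'}$ and to the ideals $z\cO_{[s,\infty]}$.

Now $N_{I'}\cong M\otimes_{S,\phi}\cO_{I'}$ inherits a grading whose degree $0$ part is $\phi_0(N_{pI'})$. This defines $\psi$ on $N_{I'}$, with the stated formula. Use the generators $\phi(m_b)$ to define norms on $N_{I'}$. Since $D_j\phi(m_b)=p\phi(D_jm_b)$, the operator $D_j-a_j$ preserves the part of degree $a$ and has norm at most $|p|$ there. If $a_j\neq0$, it follows that $D_j$ is bijective on this part, whose Koszul complex is then acyclic. The same argument applies to $zN_{[s,\infty]}$.
\end{proof}

\subsection{Reduction to polar parts}
The quotient $\ol\cO=\cO_{[s,\infty)}/z\cO_{[s,\infty]}$ is the space of series $\sum_{n\leq0}v_nz^n$ which are entire in $1/z$, and does not depend on $s$. Hence both $\phi_0$ and $\psi$ act on $\ol N=M\otimes_S\ol\cO$. By Lemma~\ref{lem:psi}, they induce quasi-isomorphisms of $\DR(\ol N)$.

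\begin{lem}\label{lem:polar}
We have $\cK_{c,h}\cong\fib(\phi_0-1\colon\DR(\ol N)\to\DR(\ol N))$.
\end{lem}
\begin{proof}
Write $[a,b]$ for the complex $\DR(N_{[p^as_0,p^bs_0]})$, and let $\cK_n$ be the fibre of $\phi_0-1\colon[0,n+1]\to[0,n]$. Thus $\cK_0=\cK_{c,h}$. The cofibre of the restriction map $\cK_{n+1}\to\cK_n$ is the fibre of
\[
\phi_0-1\colon\cofib([0,n+2]\to[0,n+1])\to\cofib([0,n+1]\to[0,n]).
\]
Here the map $1$ is null-homotopic, by means of the identity of $[0,n+1]$. By Mayer--Vietoris, the source is quasi-isomorphic to $\cofib([1,n+2]\to[1,n+1])$, so $\phi_0$ is a quasi-isomorphism by Lemma~\ref{lem:psi}. Hence $\cK_{n+1}\cong\cK_n$.

Restriction maps have dense image, so the termwise limit over $n$ is the derived limit. Therefore $\cK_0$ is the fibre of $\phi_0-1$ on $\DR(N_{[s_0,\infty)})$. Finally, for $x$ in the Banach space $N_{[s_0,\infty]}$ we have
\[
(p^q\phi_0)^n(zx)=z\cdot z^{p^n-1}(p^q\phi_0)^n(x).
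\]
Since $\phi_0$ is bounded and $|z|_{s_0}<1$, the series $\sum_n(p^q\phi_0)^n$ converges on $zN_{[s_0,\infty]}$. So $\phi_0-1$ is bijective on $\DR(zN_{[s_0,\infty]})$, and we may divide by this subcomplex.
\end{proof}

We record a consequence for use in the proof of optimality.

\begin{cor}\label{cor:point}
If $R=\cO_K$ and $k$ is algebraically closed, then $H^2(\cK_{c,h})=0$.
\end{cor}
\begin{proof}
By Dwork's trick \cite[\S6.2]{Bre}, $M\cong(M/uM)\otimes_WS$, and $D_0$ acts on $(M/uM)z^n$ as $n+\mathsf N$ with $\mathsf N$ nilpotent. For $n<0$ the inverses of these operators grow polynomially in $-n$. Hence $H^1(\DR(\ol N))=\operatorname{coker}\mathsf N$. This is a finite-dimensional isocrystal over $k$, so $\phi_0-1$ is surjective on it.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
Choose $m_b^\vee\in M^\vee$ with $\sum_bm_b^\vee(x)m_b=x$ for all $x\in M$. Since $\phi^*M\cong M$, we have
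\[
m_b=\sum_{b'}F^{(n)}_{bb'}\,\phi^n(m_{b'}),\qquad F^{(n)}_{bb'}=\langle\phi^n(m_{b'}^\vee),m_b\rangle\in S[1/p].
\]
The finitely many isocrystals $M_\eta^\vee$ have slopes at least $i+\lambda$ for some $\lambda>0$. By Dieudonn\'e--Manin, the images of $F^{(n)}_{bb'}$ in the fields $W(\ol{\kappa(\eta)})[1/p]$ have valuation at least $n(i+\lambda)-O(1)$. As $R/\varpi$ is reduced, the map $\wt R/u\to\prod_\eta W(\ol{\kappa(\eta)})$ is injective modulo $p$, hence isometric. We can therefore fix $n$ such that all $F^{(n)}_{bb'}\bmod u$ have norm at most $p^{-ni-1}$. Then $|F^{(n)}_{bb'}|_s\leq p^{-ni-1}$ for all large $s$.

Let $\|\cdot\|_s$ be the norm on $\ol\cO$ induced by $|\cdot|_s$, as well as the quotient norm on $\ol N$ defined by the generators $m_b$. These norms make $\ol N$ a Fr\'echet space. They increase with $s$, because only nonpositive powers of $z$ occur. Lemma~\ref{lem:psi} gives $\psi^n(\sum_bg_bm_b)=\sum_{b,b'}\psi^n(g_bF^{(n)}_{bb'})m_{b'}$, and hence
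\[
\|\psi^nx\|_s\leq\|\psi^nx\|_{p^ns}\leq p^{-ni-1}\|x\|_s
\]
for all $x\in\ol N$ and all large $s$. For $q\leq i$, the operator $(p^{-q}\psi)^n$ is thus a contraction for all these norms, and so $1-p^{-q}\psi$ is bijective on $\ol N$.

Compose $\phi_0-1$ with the quasi-isomorphism $\psi$. By Lemma~\ref{lem:polar}, $\cK_{c,h}$ is then the fibre of the endomorphism of $\DR(\ol N)$ given by $1-p^{-q}\psi$ in degree $q$. This is bijective in degrees at most $i$, and the complex lives in degrees $0,\dots,d+1$. Both claims follow.
\end{proof}

\section{Comparing the defect and de Rham complexes}\label{sec:decompletion}

In this section, $X$ is the generic fibre of a small $\Spf R$, the local system $L$ is semistable, and $K_\infty/K$ is totally ramified. The symbol $I'$ stands for $I$ or $J$. We prove:

\begin{thm}\label{thm:decompletion}
Let $j\geq0$. If $H^j(\cK_{c,h})=0$ for all $c$ and $h$, then $H^j(Q(X,L))=0$.
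\end{thm}

By Lemma~\ref{lem:semistable}, we have $\cN_I[1/t]/t^m\cN_I=(L\otimes\B_\dR)/t^m\MM_0$. Therefore
\begin{equation}\label{eq:Pm}
P_m=\fib\bigl(\phi-1\colon R\Gamma(X,t^m\cN_I)\to R\Gamma(X,t^m\cN_J)\bigr),
\end{equation}
where $t^m\cN_J=\cN_J$. We will verify the criterion of Lemma~\ref{lem:criterion} using this description.

\subsection{Removing fractional exponents}
Put $\cB_{I'}=\wt R\ct_{W[[u]]}B_{I'}=\Lambda\ct_WB_{I'}$, where $u\mapsto[\varpi^\flat]$. Through $\alpha$, this is a $G$-stable subring of $\B_{I'}(\wt X)$. The decomposition of $\mathbb A_{\inf}(\wt X)$ according to exponents modulo $\Z$, see \cite[\S3]{CK}, gives
\begin{equation}\label{eq:decomp}
\B_{I'}(\wt X)=\widehat{\bigoplus}_{a\in(\Z[1/p]\cap[0,1))^d}\ \cB_{I'}\cdot[T^\flat]^a.
\end{equation}
The norms on the summands are equivalent to that of $\cB_{I'}$ uniformly in $a$, since each $[T^\flat]^a$ divides $[\varpi^\flat]$, which is a unit of $B_{I'}$. Put $\wt N_{I'}=M\otimes_{S,\alpha}\cB_{I'}$. For $1\leq l\leq d$, the $B_{I'}$-linear operator $\partial_l$ has norm at most $1$ on $\wt N_{I'}$, and $\delta_l$ acts as $e^{t\partial_l}$.

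\begin{lem}\label{lem:fractional}
We have $R\Gamma(X,t^m\cN_{I'})\cong R\Gamma(G,t^m\wt N_{I'})$.
\end{lem}
\begin{proof}
The left side is $R\Gamma(G,t^m\cN_{I'}(\wt X))$, since $\cN_{I'}|_{\wt X}$ is a summand of a finite free $\B_{I'}$-module. It suffices to show that the summands of \eqref{eq:decomp} with $a\neq0$ contribute no $\Delta$-cohomology. For this, it is enough that $\delta_l-1$ have a uniformly bounded inverse on the summands with $a_l\neq0$. There it acts as
\[
[\epsilon^{a_l}]e^{t\partial_l}-1=([\epsilon^{a_l}]-1)\Bigl(1+[\epsilon^{a_l}]\,\frac{t}{[\epsilon^{a_l}]-1}\cdot\frac{e^{t\partial_l}-1}{t}\Bigr).
\]
The element $[\epsilon^{a_l}]-1$ divides $\phi^{-1}(\mu)$ in $A_{\inf}$. By \eqref{eq:norms}, it is a unit with uniformly bounded inverse, and $|t/([\epsilon^{a_l}]-1)|\leq|\xi|<1$. Finally, $(e^{t\partial_l}-1)/t$ has norm at most $1$.
\end{proof}

\subsection{Descent to an annulus}
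The value group of $K_\infty$ is generated by the $|\bar z_n|$. So for $n\gg0$ there is an integer $h_n$ with $|\bar z_n|^{h_n}=|\varpi^\flat|$. The residue $c$ of $\varpi^\flat/\bar z_n^{h_n}$ is fixed by $H$ and hence lies in $k^\times$. By Proposition~\ref{prop:TS}(i), the element $f_n=[c]z_n^{h_n}$ satisfies $|f_n/[\varpi^\flat]-1|<1$. By Lemma~\ref{lem:taylor}(i), there is a unique map $\beta_n\colon\wt R\to\cB_{I'}$ close to $\alpha$ with
\[
\beta_n(u)=f_n,\qquad\beta_n(T_l)=[T_l^\flat]\quad(1\leq l\leq d).
\]
We write $\cO_{n,I'}$ and $N_{n,I'}$ for the objects attached to $(c,h_n)$ in Section~\ref{sec:slopes}. The map $\beta_n$ and $z\mapsto z_n$ define a map $\cO_{n,I'}\to\cB_{I'}$. The Taylor isomorphism $\beta_n^*M\cong\alpha^*M$ then defines $N_{n,I'}\to\wt N_{I'}$.

\begin{lem}\label{lem:annulus}
Let $n\gg0$.
\begin{enumerate}
\item[(i)] We have $\wt N_{I'}=N_{n,I'}\ct_{B_{n,I'}}B_{I'}$, and $N_{n',I'}=N_{n,I'}\ct_{B_{n,I'}}B_{n',I'}$ for $n'\geq n$.
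\item[(ii)] The submodule $N_{n,I'}$ is stable under $G$ and fixed by $H$, and $\phi(N_{n,I})\subset N_{n,J}$.
\item[(iii)] On $N_{n,I'}$ we have $\delta_l=e^{tD_l}$. The action of $\Gamma_K$ is continuous for the operator norm. For $\gamma\neq1$ close to $1$, the operator $\log\gamma/\log\chi(\gamma)$ is the covariant derivative along the vector field sending $t$ to $t$ and $T_1,\dots,T_d$ to $0$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\alpha$ carries an orthonormal basis of $\Lambda$ to an orthonormal $B_{I'}$-basis of $\cB_{I'}$, and hence so does the close map $\beta_n$. Thus $\cO_{n,I'}=\Lambda\ct B_{n,I'}$ embeds isometrically, with $\cB_{I'}=\cO_{n,I'}\ct_{B_{n,I'}}B_{I'}$. This gives the first claim.

For $g\in G$, the maps $g\alpha$ and $\alpha$ are close, since they agree modulo $\xi$ and differ by powers of $[\epsilon]$ on coordinates. Also $\phi\alpha=\alpha\phi$. So each of the pairs
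\[
(\beta_n,\beta_{n'}),\qquad(g\beta_n,\beta_n),\qquad(\phi\beta_n,\beta_n\phi)
\]
consists of close maps. In each pair, the second map takes values in $\cO_{n',I'}$, $\cO_{n,I'}$ or $\cO_{n,J}$ respectively, and so does the restriction of the first to $\wt R^\square$. By Lemma~\ref{lem:taylor}, the first map takes values in the same ring, and the Taylor isomorphism is defined over it. For $g\in H$, uniqueness gives $g\beta_n=\beta_n$. By the cocycle condition, this proves (i) and (ii).

The Taylor formula now gives $\delta_l=e^{tD_l}$. It also shows that $\gamma$ close to $1$ acts as $\sum_{a\geq0}\log(\gamma z_n/z_n)^aD_0^a/a!$. This implies continuity. Differentiating at $\gamma=1$ and using $\gamma(t)=\chi(\gamma)t$ gives the last claim.
\end{proof}

\subsection{From group cohomology to differential forms}
Let $\DR_m(N_{n,I'})$ be the subcomplex of $\DR(N_{n,I'})[1/t]$ which is $t^{m-q}\DR^q(N_{n,I'})$ in degree $q$.

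\begin{prop}\label{prop:forms}
Fix $j$. There is an $n'$ and, for $m\in\{j-1,j\}$, there are injections
\[
H^j(P_m)\hookrightarrow H^j\Bigl(\fib\bigl(\phi-1\colon\DR_m(N_{n',I})\to\DR(N_{n',J})\bigr)\Bigr)
\]
compatible with passage from $m=j$ to $m=j-1$.
\end{prop}
\begin{proof}
We start from \eqref{eq:Pm} and Lemma~\ref{lem:fractional}. All maps below commute with $\phi$, with restriction from $I$ to $J$ and with change of $m$, so we drop the interval from the notation.

Since $\widehat K_\infty$ is perfectoid, the continuous cochain complex of $H$ with values in $B$ is a resolution of $B^H$. It is split as a complex of $K_0$-Banach spaces, so it remains a resolution after $\Lambda\ct_W-$. Fix $n\gg0$. As $N_n$ is a summand of $\mathcal F=\Lambda^{\oplus b}\ct_WB_n$ for some $b$, Lemma~\ref{lem:annulus} gives
\[
R\Gamma(G,t^m\wt N)=R\Gamma(\Delta\rtimes\Gamma_K,t^m\wt N^H),\qquad\wt N^H=N_n\ct_{B_n}B^H.
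\]
Restriction to an open subgroup $\Gamma_\gamma=\Delta\rtimes\gamma^{\Z_p}$ is naturally split injective.

Let $N'$ be $\wt N^H$ or one of its summands $N_{n'}$ and $N_n\ct_{B_n}Z_{n'}$. Recall, e.g.\ from \cite[\S4.2]{CN}, that $R\Gamma(\Gamma_\gamma,t^mN')$ is the fibre of $\gamma-1$ on the Koszul complex of the $\delta_l-1$. Here $\gamma$ acts on the component indexed by a set of indices with the additional factor $\prod_l(\delta_l-1)/(\delta_l^{\chi(\gamma)}-1)$, taken over that set. The invertible operators $\log\delta_l/(\delta_l-1)$ identify this Koszul complex with that of the $\log\delta_l=tD_l$, and turn the additional factor into $\chi(\gamma)^{-q}$ in degree $q$. Dividing by $t^q$ in degree $q$, we find that $R\Gamma(\Gamma_\gamma,t^mN')$ is the fibre of $\gamma-1$ on the relative de Rham complex
\begin{equation}\label{eq:relative}
t^mN'\to\bigoplus_lt^{m-1}N'\dlog T_l\to\bigoplus_{l<l'}t^{m-2}N'\dlog T_l\wedge\dlog T_{l'}\to\cdots,
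\end{equation}
with its natural action of $\gamma$.

We claim that this fibre is acyclic for $N'=N_n\ct Z_{n'}$, if first $\gamma$ is chosen close to $1$ and then $n'$ is chosen large. It suffices to invert $g-1$ on $N'$ for the finitely many operators $g=\chi(\gamma)^{m-q}\gamma$. Let $\mathrm{pr}$ be a $B_n$-linear projector of $\mathcal F$ onto $N_n$ and let $\gamma_0=1\otimes\gamma$ on $\mathcal F$. The operator
\[
g\circ\mathrm{pr}+(1-\mathrm{pr})\gamma_0(1-\mathrm{pr})
\]
is $\gamma$-semilinear, commutes with $\mathrm{pr}$, and tends to $1$ in norm as $\gamma\to1$. So for $\gamma$ close to $1$ it equals $U\gamma_0$, with $U$ linear and $\|U-1\|<1/c_0$. By Proposition~\ref{prop:TS}(ii), for large $n'$ the operator $U\gamma_0-1=(\gamma_0-1)+(U-1)\gamma_0$ is bijective on $\Lambda^{\oplus b}\ct Z_{n'}$. It is then bijective on the summand $N'$, which proves the claim.

Hence $R\Gamma(\Gamma_\gamma,t^mN_{n'})\cong R\Gamma(\Gamma_\gamma,t^m\wt N^H)$. With $n'$ now fixed, we restrict once more, replacing $\gamma$ by a power so close to $1$ that $\log\gamma/(\gamma-1)$ is an automorphism of \eqref{eq:relative} for $N'=N_{n'}$. The fibre of $\gamma-1$ is then that of $\log\gamma/\log\chi(\gamma)$. Label the second copy of \eqref{eq:relative} in this fibre by $dt/t$. By Lemma~\ref{lem:annulus}(iii), and since $dt,\dlog T_1,\dots,\dlog T_d$ is a basis of the differentials, the result is $\DR_m(N_{n'})$ with its natural Frobenius. Over $J$ this is $\DR(N_{n',J})$, as $t$ is a unit there.
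\end{proof}

\subsection{Proof of the comparison}
It remains to replace the cyclotomic Frobenius $\phi$ by $\phi_0$.

\begin{lem}\label{lem:homotopy}
For $n\gg0$, the maps $\phi,\phi_0\colon\DR(N_{n,I})\to\DR(N_{n,J})$ are homotopic.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:TS}(i), $\phi(z_n)=z_n^p(1+w)$ with $|w|<1$ in $B_{n,J}$. Choose $\rho\in p^\Q$ with $1<\rho$ and $\rho|w|<1$, and let $A$ be the ring of series in $x$ over $\cO_{n,J}$ converging for $|x|\leq\rho$. By Lemma~\ref{lem:taylor}(i), there is a map $\phi_x\colon\cO_{n,I}\to A$ with
\[
\phi_x(z_n)=z_n^p(1+xw),\qquad\phi_x(T_l)=T_l^p\quad(l\geq1),
\]
whose restriction to $\wt R$ is close to $\beta_n\phi$. The Taylor isomorphism and the Frobenius of $M$ extend $\phi_x$ to a map from $\DR(N_{n,I})$ to the de Rham complex of $N_{n,J}\otimes A$, which has the additional differential $dx$. Its specialisations at $x=0$ and $x=1$ are $\phi_0$ and $\phi$. The two specialisation maps are homotopic by means of $\int_0^1dx$, which converges because $\rho>1$.
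\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decompletion}]
Take $n'$ as in Proposition~\ref{prop:forms}. For $m=j$, a cocycle of degree $j$ on the right side is a pair $(x,y)$ with
\[
x\in\DR^j_j(N_{n',I})=\DR^j(N_{n',I}),\qquad y\in\DR^{j-1}(N_{n',J}).
\]
It is thus a cocycle in the fibre of $\phi-1\colon\DR(N_{n',I})\to\DR(N_{n',J})$. By Lemma~\ref{lem:homotopy}, this fibre is isomorphic to $\cK_{c,h_{n'}}$. By assumption, $(x,y)$ is therefore the coboundary of a pair $(x',y')$ with
\[
x'\in\DR^{j-1}(N_{n',I})=\DR^{j-1}_{j-1}(N_{n',I}).
\]
So its class dies for $m=j-1$. By Proposition~\ref{prop:forms}, the map $H^j(P_j)\to H^j(P_{j-1})$ is zero, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{A comparison of de Rham cohomology and \'etale cohomology}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:monodromy}, every object of $X_\et$ is covered by generic fibres $U$ of small formal schemes on which $L$ is semistable. After an unramified extension of the base field of $U$, its cyclotomic extension is totally ramified. By Lemma~\ref{lem:semistable}, the generic slopes of the associated module $M$ are less than $-i$. Theorems~\ref{thm:slopes} and~\ref{thm:decompletion} give $H^j(Q(U,L))=0$ for $j\leq i$, and for all $j$ if $i>\dim X$.

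The cohomology sheaves of $\mathcal Q$ therefore vanish in the same degrees, and so does its cohomology on $X$. The exact sequences follow from \eqref{eq:two}.
\end{proof}

\begin{rem}
If $L$ is semistable on a given semistable model $\mathfrak X$, the same argument runs on $\mathfrak X_\et$, where small formal schemes form a basis. Theorem~\ref{thm:monodromy} is then not needed.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:B}, (a)$\Rightarrow$(b)]
Condition (a) is stable under pullback, so we may take $Y=X$. By weak admissibility, the largest Frobenius slope at a point is at most the largest Hodge--Tate weight. Hence all slopes are less than $-i$, and $Q(X,L)\in\cD^{\geq i+1}$ by Theorem~\ref{thm:C}. The term $\Fil^{-q}E\otimes\Omega^q$ of $\Fil^0\DR(E)$ vanishes for $q<i$. So the third term of \eqref{eq:triangle} also lies in $\cD^{\geq i+1}$, and hence so does $\cofib(\exp)$.
\end{proof}

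\begin{proof}[Proof of Theorem~\ref{thm:A}]
All slopes are at most $-i-1$, so $\cofib(\exp)\in\cD^{\geq i+1}$ by the previous proof. The cofibre of $R\Gamma_\dR(X,L)[-1]\to(R\Gamma_\dR(X,L)/\Fil^0)[-1]$ is $\Fil^0R\Gamma_\dR(X,L)$, which now lies in $\cD^{\geq i+1}$ as well. The same then holds for the cofibre of the composite. If $i>\dim X$, both $Q(X,L)$ and $\Fil^0\DR(E)$ vanish.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:B}, (c)$\Rightarrow$(a)]
Let $x$ be a classical point, and let $K'/K(x)$ be a finite extension over which $L_x$ is semistable. Put $n=i-1$ and $V=L_x(-n)|_{G_{K'}}$. We must show that the weights of $V$ are at most $-1$ and that $-1$ is not a slope of $V$.

We first claim that
\begin{equation}\label{eq:He}
H^1(G_{K'},V)\to H^1(G_{K'},V\otimes B_e)\quad\text{is zero.}
\end{equation}
Let $Y$ be the $n$-dimensional unit torus over $K'$, mapping to $X$ through $x$. Let $\kappa\in H^n(Y,\Q_p(n))$ be the product of the Kummer classes of its coordinates. For $v\in H^1(G_{K'},V)$, the class $v\cup\kappa\in H^i(Y,L_x)$ is in the image of $\exp$ by (c), so it dies in $H^i(Y,L_x\otimes\B_e)$.

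Take $\wt Y$ and $G=\Delta\rtimes G_{K'}$ as in Section~\ref{ss:semistable}. The constant term $\B_{I'}(\wt Y)\to B_{I'}$ of the expansion in the $[T^\flat]^a$ commutes with $G$ and $\phi$. Together with the projection onto $H^n(\Delta,\Q_p)=\Q_p(-n)$, it gives maps
\[
H^i(Y,L_x\otimes\B_e)\to H^{n+1}(G,L_x\otimes B_e)\to H^1(G_{K'},V\otimes B_e).
\]
Their composite sends the image of $v\cup\kappa$ to the image of $\pm v$. This proves \eqref{eq:He}.

Now consider $V$ as a local system on $\Spa K'$. By \eqref{eq:He}, its Bloch--Kato exponential is surjective, so $H^1(\cofib(\exp))=0$. By \eqref{eq:triangle}, $\Fil^0D_\dR(V)$ injects into $H^2(Q(\Spa K',V))$. This group vanishes by Corollary~\ref{cor:point} and Theorem~\ref{thm:decompletion}. Hence the weights of $V$ are at most $-1$.

Suppose that $-1$ is a slope of $V$. The module $D=D_{\mathrm{st}}(V(-1))$ has nonpositive weights and slopes, and its part $D'$ of negative slopes is a proper $(\phi,N)$-submodule. We have
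\[
t_H(D')\geq t_H(D)=t_N(D)=t_N(D').
\]
So $D'$ is admissible, and $D/D'$ has all weights and slopes equal to $0$. As $k$ is algebraically closed, $D/D'$ corresponds to a trivial representation. Thus $V$ surjects onto $\Q_p(1)$. The group $G_{K'}$ has cohomological dimension $1$, so the Kummer class of $p$ lifts to $H^1(G_{K'},V)$. By \eqref{eq:He}, this Kummer class dies in $H^1(G_{K'},B_e(1))$. This is impossible, as the corresponding extension is not crystalline.
\end{proof}

\begin{rem}
The bound in Theorem~\ref{thm:A} is optimal in the same sense. Let $k$ be algebraically closed and $i\geq1$, and suppose that $H^{i-1}_\dR(Y,f^*L)\to H^i(Y,f^*L)$ is surjective for all $f\colon Y\to X$ with $Y$ smooth. By Theorem~\ref{thm:B}, the weights of $L$ are at most $-i$, and $H^{i-1}_\dR(Y,f^*L)$ surjects onto $H^{i-1}(R\Gamma_\dR(Y,f^*L)/\Fil^0)$. Let $Y$ be an $i$-dimensional polydisc over a classical point $x$. If $0\neq v\in\Fil^{-i}D_\dR(L_x)$, then $v\otimes T_1\,dT_2\wedge\dots\wedge dT_i$ defines a class in the latter group which does not come from a closed form. Hence the weights of $L$ are at most $-i-1$.
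\end{rem}

\appendix
\section{Taylor isomorphisms}\label{app}

We recall the standard fact that a Frobenius structure enlarges the radius of convergence of a connection, in the form used above. We use the notation of Section~\ref{ss:semistable}.

Let $A$ be a Banach $\Q_p$-algebra with submultiplicative norm and unit ball $A^\circ$. Consider continuous homomorphisms $\beta\colon\wt R\to A^\circ$ with $\beta(u)\in A^\times$ and $|\beta(u)^{ep}|\leq|p|$; they extend to $S$. Two such maps $\beta,\beta'$ are \emph{close} if they agree on $W$ and
\[
\sup_{x\in\wt R}|\beta'(x)-\beta(x)|<1,\qquad|\beta'(T_l)/\beta(T_l)-1|<1\quad(0\leq l\leq d).
\]
This is an equivalence relation. We use the same word for maps defined on $\wt R^\square$.

\begin{lem}\label{lem:taylor}\
\begin{enumerate}
\item[(i)] A map $\wt R^\square\to A^\circ$ close to the restriction of $\beta$ extends uniquely to a map $\wt R\to A^\circ$ close to $\beta$.
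\item[(ii)] For close maps there are isomorphisms $\beta'^*M\cong\beta^*M$. They satisfy the cocycle condition, are functorial in $A$, are compatible with $\phi^*M\cong M$, and are horizontal for continuous derivations of $A$. Put $\ell_0=\log(\beta'(u)/\beta(u))$ and $\ell_l=\log(\beta'(T_l)/\beta(T_l))$ for $l\geq1$. If these ratios differ from $1$ by less than $p^{-1/(p-1)}$, the isomorphism is
\[
m\otimes1\longmapsto\sum_{a\in\mathbb N^{d+1}}\partial^am\otimes\ell^a/a!.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is formal \'etaleness, applied to the quotients of $A^\circ$ by the ideals $\{|x|\leq\lambda^n\}$ for a suitable $\lambda<1$.

In (ii), assume first that the stated bound holds. The series converges because the $\partial_l$ preserve $\sum_bSm_b$. On $\wt R$, the same series defines a ring homomorphism which is close to $\beta$ and agrees with $\beta'$ on $\wt R^\square$. By (i), it equals $\beta'$. The Leibniz rule then shows that the map $\beta'^*M\to\beta^*M$ is well defined. The listed properties are formal identities of exponential series, using $\partial_l\phi=p\phi\partial_l$ for Frobenius.

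In general, the pair $(\beta\phi^n,\beta'\phi^n)$ satisfies the bound for large $n$, since its ratios are the $p^n$-th powers of the original ones. We transport its Taylor isomorphism along $(\phi^n)^*M\cong M$. By compatibility with Frobenius, the result does not depend on $n$, and it inherits the other properties.
\end{proof}

\begin{thebibliography}{DLMS24}

\bibitem[Abh23]{Abh} Abhinandan, \emph{Syntomic complex and $p$-adic nearby cycles}, arXiv:2308.10736.

\bibitem[Ber02]{Ber02} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).

\bibitem[Ber08]{Ber08} L.~Berger, \emph{Construction de $(\phi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008).

\bibitem[BK90]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

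\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[Bos23]{Bos} G.~Bosco, \emph{Rational $p$-adic Hodge theory for rigid-analytic varieties}, arXiv:2306.06100.

\bibitem[Bre97]{Bre} C.~Breuil, \emph{Repr\'esentations $p$-adiques semi-stables et transversalit\'e de Griffiths}, Math. Ann. \textbf{307} (1997).

\bibitem[\v{C}K19]{CK} K.~\v{C}esnavi\v{c}ius and T.~Koshikawa, \emph{The $A_{\inf}$-cohomology in the semistable case}, Compos. Math. \textbf{155} (2019).

\bibitem[CN17]{CN} P.~Colmez and W.~Nizio{\l}, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. \textbf{208} (2017).

\bibitem[Col08]{Col} P.~Colmez, \emph{Espaces vectoriels de dimension finie et repr\'esentations de de Rham}, Ast\'erisque \textbf{319} (2008).

\bibitem[DLMS24]{DLMS} H.~Du, T.~Liu, Y.~S.~Moon and K.~Shimizu, \emph{Log prismatic $F$-crystals and purity}, arXiv:2404.19603.

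\bibitem[DMY26]{DMY} H.~Diao, Y.~S.~Moon and Z.~Yao, \emph{A $p$-adic monodromy theorem for curves}, arXiv:2609.11106.

\bibitem[Du26]{Du} H.~Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.

\bibitem[FS21]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GY24]{GY} H.~Guo and Z.~Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem[Har03]{Har} U.~Hartl, \emph{Semi-stable models for rigid-analytic spaces}, Manuscripta Math. \textbf{110} (2003).

\bibitem[Hau25]{Hau25} M.~Hauck, \emph{An arithmetic \'etale-crystalline comparison with coefficients in crystalline local systems}, arXiv:2505.03294.

\bibitem[Hau26]{Hau26} M.~Hauck, \emph{Rational analytic syntomic cohomology}, arXiv:2604.15193.

\bibitem[Kat79]{Katz} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979).

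\bibitem[Kat93]{Kato} K.~Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_\dR$}, Lecture Notes in Math. \textbf{1553}, Springer, 1993.

\bibitem[KL15]{KL} K.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[Pen25]{Pen} D.~Pentland, \emph{Syntomification and crystalline local systems}, arXiv:2510.16961.

\bibitem[Sch13]{Sch} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013); corrigendum, \textbf{4} (2016).

\end{thebibliography}
\end{document}
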